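\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SAW}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}

\title{The Free Energy of Oriented Self-Avoiding Walks and Periodic Copolymers in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the oriented self-avoiding walk on $\ZZ^2$ has a free energy throughout its phase diagram. If $m_p$ and $m_a$ count parallel and antiparallel contacts, then
\[
 \lim_{n\to\infty}\frac1n\log\sum_{|\gamma|=n}e^{\beta_pm_p(\gamma)+\beta_am_a(\gamma)}
\]
exists for all real $\beta_p,\beta_a$, including the values at which it exceeds the free energy of bridges and polygons. The limit also exists for every periodic copolymer whose interaction has finite range and is invariant under translations and the half-turn. For a stationary ergodic monomer sequence it may fail to exist.
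\end{abstract}

\section{Introduction}

This paper establishes the thermodynamic limit for planar self-avoiding walks whose energy depends on the direction in which the chain is traversed. We write $\SAW_n$ for the set of self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_n)$ in $\ZZ^2$ with $\gamma_0=0$, and $\mu$ for the connective constant. Given an energy $U$, put $Z_n=\sum_{\gamma\in\SAW_n}e^{U(\gamma)}$. The \emph{free energy} is the limit of $\frac1n\log Z_n$, if there is one.

\subsection{Background}

For a repulsive interaction, cutting a walk in two shows that $Z_n$ is submultiplicative, and the free energy exists. Attraction destroys this inequality. Tesi, Janse van Rensburg, Orlandini and Whittington \cite{TJOW96} proved that interacting polygons have a free energy at all temperatures, and that walks have the same free energy in the repulsive regime. For weak attraction, Ueltschi \cite{Uel02} obtained the limit for walks with sufficiently regular steps of unbounded range, and Hammond and Helmuth \cite{HH19} obtained it for walks with bounded steps. In all of these models the energy ignores the direction of the steps.

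Cardy \cite{Car94} predicted that an interaction which detects this direction produces new behaviour in two dimensions. The standard lattice model is that of Bennett-Wood, Cardy, Flesia, Guttmann and Owczarek \cite{BCFGO95}. Two steps on opposite sides of a unit square form a \emph{parallel contact} if they point the same way, and an \emph{antiparallel contact} otherwise. With $m_p$ and $m_a$ denoting the numbers of such contacts, the \emph{oriented self-avoiding walk} has energy
\begin{equation}\label{eq:osaw}
 U(\gamma)=\beta_pm_p(\gamma)+\beta_am_a(\gamma).
\end{equation}
For $\beta_a=0$ it is shown in \cite{BCFGO95} that the free energy is $\log\mu$ when $\beta_p\le0$. When $\beta_p>0$, the bounds proved there place the limit points of $\frac1n\log Z_n$ between $\beta_p$ and $\beta_p+\log\mu$, which leaves convergence undecided. Enumerations, simulations and physical arguments \cite{BCFGO95,BF96,BBG98,PD98} indicate a free phase, a collapsed phase, and a phase in which the walk is a tight spiral.

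A chain also acquires a direction from its sequence of monomers. Given a sequence $\omega=(\omega_i)$ in a finite alphabet and a symmetric real matrix $J$, the \emph{self-interacting copolymer} has energy
\begin{equation}\label{eq:copolymer}
 U^\omega(\gamma)=\sum_{\substack{i+1<j\\ \gamma_i,\gamma_j\text{ adjacent}}}J(\omega_i,\omega_j).
\end{equation}
We denote its partition function by $Z_n^\omega$. See \cite{SW04} for a survey of copolymer models.

\subsection{The problem}

Bridges and polygons can be concatenated, so their free energies are easy to construct. The usual route to a statement about walks, going back to Hammersley and Welsh \cite{HW62}, is to compare walks with one of these classes.

For the energy \eqref{eq:osaw} such a comparison is false. A parallel contact closes a loop around one end of the walk, so bridges and polygons have no parallel contacts. When $\beta_a=0$ their free energy is therefore $\log\mu$ for every $\beta_p$, whereas a single square spiral has weight $e^{\beta_pn-o(n)}$. Two spirals cannot be placed end to end either, because freeing an end destroys the contacts around it. The same obstruction occurs in \eqref{eq:copolymer} for periodic $\omega$. We address the following questions.

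\begin{center}
\textit{Does the oriented self-avoiding walk have a free energy for all $\beta_p$ and $\beta_a$?\\
Does a planar copolymer have one when its sequence is periodic, or merely ergodic?}
\end{center}

\subsection{Main results}

Call an energy \emph{admissible} if it has finite range, depends on the position along the chain only periodically, and is invariant under translations and the half-turn $v\mapsto-v$. It may depend on the directions of the steps. No invariance under reflections or reversal of the chain is required.

A \emph{bundle} is a family of disjoint paths across a strip, each with its own direction. Let $\varphi$ be the largest exponential growth rate of the weight of bundles whose ends on each side of the strip stay at bounded mutual distance. Section~2 gives the exact definitions.

\begin{theorem}\label{thm:main}
For every admissible energy,
\[
 \lim_{n\to\infty}\frac1n\log Z_n=\varphi .
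\]
\end{theorem}

Bundles with one path are essentially bridges. The example above shows that they alone do not suffice. Both models of the introduction are covered by the theorem.

\begin{theorem}\label{thm:models}
The free energy of the oriented self-avoiding walk \eqref{eq:osaw} exists for all $(\beta_p,\beta_a)\in\mathbb R^2$ and is a convex function of these parameters. The free energy of the copolymer \eqref{eq:copolymer} exists for every $J$ and every periodic $\omega$.
\end{theorem}

\begin{proof}
In \eqref{eq:osaw}, share the weight of each contact equally among the four corners of its square. In \eqref{eq:copolymer}, share it between the two adjacent vertices. Both energies are then admissible, with range one, and Theorem~\ref{thm:main} applies. Convexity is inherited from $\log Z_n$.
\end{proof}

The last result shows that periodicity cannot be weakened to ergodicity, even for the simplest attraction between equal monomers. Arlotto and Steele \cite{AS16} found a failure of the same kind for the travelling salesman problem.

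\begin{theorem}\label{thm:ergodic}
Let $\beta>24\log3$ and $J(a,b)=\beta\mathbf 1_{\{a=b\}}$. There is a stationary ergodic sequence $\omega$ in a finite alphabet such that, almost surely,
\[
 \liminf_{n\to\infty}\frac1n\log Z_n^\omega\le\log3+\frac{23}{24}\beta<\beta\le\limsup_{n\to\infty}\frac1n\log Z_n^\omega .
\]
\end{theorem}

These results do not locate the phase boundaries of \eqref{eq:osaw} or determine the order of the transitions.

\subsection*{Idea of proof}

Copies of a bundle can be linked into a long track, and two tracks can be closed into a single spiral, whatever the directions of their paths. This gives the lower bound in Theorem~\ref{thm:main}.

For the upper bound we cut a walk along a grid whose mesh is adapted to the walk. At a suitable mesh, almost every passage into a strip of the grid either turns back very soon or goes all the way across. We discard the short passages and a small fraction of the crossings. What remains consists of bundles and of a small number of other paths, which may nevertheless contain most of the vertices. In the universal cover of the sphere punctured at the two ends of the walk, these other paths lie on parallel lines. This shows how to complete them to bundles, and the completion is cheap because they are few.

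The final count codes a trajectory by blocks of unequal length, uses a trivial code for a sparse remainder, and pays only for the density of the cuts. This bookkeeping is familiar in entropy theory; see Ornstein and Weiss \cite{OW83} and Shi \cite{Shi26}.

For Theorem~\ref{thm:ergodic}, we show that a walk with nearly maximal energy matches the monomer sequence with itself in an order-preserving way. We then build a sequence that looks periodic at some lengths and has no such matching at others. The use of a hierarchy of words with short common subsequences is due to Feldman \cite{Fel76}.

\subsection*{Organization}

Section~2 defines admissible energies and bundles. Theorem~\ref{thm:main} is proved in Section~3 and Theorem~\ref{thm:ergodic} in Section~4.

\section{Notation and preliminaries}

Distances are measured in the maximum norm. Fix a range $\rho\in\mathbb N$ and an even period $q\ge2$; an odd period can be doubled.

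\smallskip
\noindent\textit{Configurations and energies.}
A \emph{path} is a finite directed self-avoiding lattice path, possibly a single vertex, whose vertices carry labels in $\ZZ/q\ZZ$ that increase by one along each step. A \emph{configuration} is a finite family of vertex-disjoint paths, and its \emph{size} is its number of vertices. A walk $\gamma\in\SAW_n$ becomes a configuration when $\gamma_i$ is labelled $i$. The \emph{state} of a site records whether it is occupied and, if so, its label and the steps entering and leaving it.

An energy is \emph{admissible} if
\[
 U(\Gamma)=\sum_{v\in\Gamma}u(\Gamma,v),
\]
where the real number $u(\Gamma,v)$ depends only on the states of the sites within distance $\rho$ of $v$, and is unchanged when a map $v\mapsto z+v$ or $v\mapsto z-v$, $z\in\ZZ^2$, is applied to both arguments. The letter $C$ denotes constants that depend only on $q$, $\rho$ and $u$. Since $u$ takes finitely many values,
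\begin{equation}\label{eq:local}
 \text{changing the states of $t$ sites changes $U$ by at most $Ct$.}
\end{equation}
We write $f_-$ and $f_+$ for the lower and upper limits of $\frac1n\log Z_n$. Both lie in $[-C,C]$.

\smallskip
\noindent\textit{Parity and detours.}
A vector $(x,y)$ is \emph{even} if $x+y$ is even. A configuration is \emph{even} if the label of each vertex $(x,y)$ has the parity of $x+y$. Walks in $\SAW_n$ are even, and the maps $v\mapsto z\pm v$ with $z$ even preserve evenness.

Suppose that we connect the last vertex of one path of an even configuration to the first vertex of another. The length of the connection automatically has the parity required by the labels. We can therefore correct it modulo $q$ by replacing one edge with the other three sides of a $1\times t$ rectangle, where $0\le t<q/2$. We call this a \emph{detour}.

\smallskip
\noindent\textit{Bundles.}
A \emph{horizontal bundle} is an even configuration of $k\ge1$ paths in a strip $\{x_0\le x\le x_1\}$, $x_0<x_1$, each having one end in column $x_0$ and the other in column $x_1$. Let $a_1<\dots<a_k$ and $b_1<\dots<b_k$ be the heights of the left and right ends. By planarity, the $i$th path has its ends at heights $a_i$ and $b_i$. The \emph{opening} of the bundle is
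\[
 w=(a_k-a_1)+(b_k-b_1)+2\ge2k .
\]
\emph{Vertical bundles} are defined by exchanging the coordinates.

The \emph{type} $\tau$ of a bundle consists of its strip, its size, and the first and last vertices of each path together with their labels. Let $W(\tau)$ be the sum of $e^{U(\Gamma)}$ over the bundles $\Gamma$ of type $\tau$. Let $W(\ell,w)$ be the maximum of $W(\tau)$ over the horizontal and vertical types of size $\ell$ and opening at most $w$. Finally,
\[
 \varphi=\sup_{w\ge2}\ \limsup_{\ell\to\infty}\frac1\ell\log W(\ell,w).
\]
Straight segments show that $\varphi\ge-C$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Step 1. Closing bundles into spirals}

\textbf{Claim 1.} We have $\varphi\le f_-$. Moreover, every type $\tau$ with $k$ paths, size $\ell$ and opening $w$ satisfies
\[
 \log W(\tau)\le\varphi\ell+Ckw .
\]

\textit{Proof of Claim 1.} We treat horizontal types. The vertical case is the same with the coordinates exchanged.

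We first spread out the ends. From the $i$th right end, go right to column $x_1+k+1-i$, then up to row $b_k+qi$, then right to column $x_1+k+q+\rho+3$. These $k$ extensions are disjoint. Make the corresponding extensions on the left, ending in the rows $a_k+qi$, and continue the directions and labels along all extensions. There is now a vector $z_0$ that moves each left end to the right neighbour of the corresponding right end. Adding one column if necessary, we may assume that $z_0$ is even. The final runs on the right are $q$ rows apart, so each has room for a detour. Choose the detours so that the labels continue correctly from the extended bundle into its translate by $z_0$.

The extensions depend only on $\tau$, and their total number $t$ of vertices satisfies $2k\le t\le Ckw$. Given any $m$ bundles of type $\tau$, extend them, translate them by $0,z_0,\dots,(m-1)z_0$, and link them. We call the result a \emph{track}. All tracks are bundles of one type, with size $m(\ell+t)$ and opening at most $2qk$. The $m$ original bundles are more than $\rho$ apart, so by \eqref{eq:local} the tracks have total weight at least $(W(\tau)e^{-Ct})^m$. Hence
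\begin{equation}\label{eq:track}
 \varphi\ge\frac{\log W(\tau)-Ct}{\ell+t}.
\end{equation}

Next we prove \eqref{eq:track} with $f_-$ in place of $\varphi$. In this paragraph and the next two, ``bounded'' means bounded independently of $m$. Every track lies at bounded distance from a fixed line with direction $z_0$. Take two tracks and apply a map $v\mapsto z-v$, with $z$ even, to the second. We choose $z$, depending only on $\tau$ and $m$, so that the second track occupies the same strip as the first, lies above it at distance more than $q+\rho$, and has its ends at bounded distance from those of the first. From bottom to top the paths are now $1,\dots,k,k',\dots,1'$, and the paths $i$ and $i'$ have opposite directions.

On the right, connect $i$ with $i'$. This produces nested hairpins $H_1,\dots,H_k$, of which $H_k$ is innermost. On the left, connect the last vertex of $H_{i+1}$ to the first vertex of $H_i$, for $1\le i<k$. These two ends are either consecutive, or enclose exactly the other ends of $H_{i+1},\dots,H_k$. The pairs on the left therefore do not cross, and none encloses the last vertex of $H_1$. Draw each connection outside the strip with three straight segments, nested pairs being drawn at increasing distances. The ends are at least $q$ rows apart, which leaves room for the detours. We obtain a single path, and the connections have bounded total length; see Figure~\ref{fig:spiral}.

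Remove fewer than $q$ initial vertices, all belonging to an extension, so that the path starts with label $0$. Prolong its last end straight to the left, and translate its first vertex to the origin. For every large $n$ we can choose $m$ and a bounded prolongation so that the result lies in $\SAW_n$. Different pairs of tracks give different walks. Thus $n-2m(\ell+t)$ is bounded and
\[
 Z_n\ge c_\tau\bigl(W(\tau)e^{-Ct}\bigr)^{2m}
\]
for some $c_\tau>0$. This proves \eqref{eq:track} for $f_-$.

Put $g=\min(\varphi,f_-)$. Since $|g|\le C$, the two inequalities give $\log W(\tau)\le g\ell+Ckw$. Letting $\ell\to\infty$ with bounded opening yields $\varphi\le g$. So $g=\varphi\le f_-$. \qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.42cm]
\foreach \x in {0.3,2.7,5.1,7.5}{
 \fill[black!12] (\x,-0.4) rectangle (\x+2,2.4);
 \fill[black!12] (\x,3.6) rectangle (\x+2,6.4);}
\draw[thick,->] (0,4)--(10.5,4)--(10.5,2)--(-0.5,2)--(-0.5,1)--(11,1)--(11,5)--(-1,5)--(-1,0)--(11.5,0)--(11.5,6)--(-2,6);
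\fill (0,4) circle (2pt);
\end{tikzpicture}
\caption{Two tracks closed into one walk. Each shaded rectangle stands for a bundle. In the lower track two paths point to the right and one points to the left.}
\label{fig:spiral}
\end{figure}

\subsection{Step 2. Completing clusters to bundles}

Let $Q$ be an $r\times r$ box of sites containing neither end of a walk $\gamma\in\SAW_n$. Let $\overline Q$ be the closed square whose sides pass at distance $1/2$ outside $Q$. Each maximal subpath of $\gamma$ in $Q$ has two \emph{legs}, namely the steps by which $\gamma$ enters and exits. Together with half of each leg, it forms a chord of $\overline Q$.

Declare an arbitrary set of these chords to be \emph{walls}. A \emph{cluster} is the family of all subpaths lying in one component of $\overline Q$ minus the walls, provided that this family is nonempty.

\medskip
\textbf{Claim 2.} Some of the exit legs of a cluster can be paired with entry legs so that, for some $k\ge1$, the following hold.
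\begin{itemize}
\item[(i)] Connecting the pairs joins the subpaths into $k$ paths and creates no cycle.
\item[(ii)] Each pair spans an arc of $\partial\overline Q$ containing no unpaired leg, and any two of these arcs are nested or disjoint.
\item[(iii)] In cyclic order, the unpaired legs are $k$ entries followed by $k$ exits.
\end{itemize}

\textit{Proof of Claim 2.} Remove thin neighbourhoods of the walls from the component containing the cluster. This leaves a closed disc $\Delta$ that meets $\gamma$ exactly in the chords of the cluster. Their ends have the same cyclic order on $\partial\Delta$ as on $\partial\overline Q$.

Since $\gamma$ is a simple polygonal arc, a homeomorphism of the Riemann sphere takes it to $[0,\infty]$, directed from $0$ to $\infty$. The image of $\Delta$ is a disc avoiding $0$ and $\infty$. A branch of the logarithm maps this image homeomorphically onto a closed disc $\Delta'\subset\mathbb C$. The chords become the components of
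\[
 \Delta'\cap\{\operatorname{Im}\zeta\in2\pi\ZZ\},
\]
and all of them are directed from left to right.

Let $k$ be the number of these horizontal lines that meet $\Delta'$. On each line, pair the exit of a chord with the entry of the next one. This gives (i). The pairs are connected by disjoint bounded segments outside $\Delta'$, and the unpaired legs are connected to infinity by rays disjoint from these segments and from each other. Each segment, together with an arc of $\partial\Delta'$, bounds a region outside $\Delta'$ that no ray can enter. This gives (ii). Finally, the rays reach infinity in the cyclic order of their legs, with $k$ going to the left and $k$ to the right. This gives (iii). \qed

\medskip
The \emph{type} $\tau$ of a cluster consists of $Q$, the size, the legs, and the first and last vertices of each subpath with their labels. Let $W(\tau)$ be the total weight of all configurations in $Q$ with this size and these labelled pairs of ends.

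\medskip
\textbf{Claim 3.} If $\tau$ is the type of a cluster with $m$ subpaths and size $\ell$, then
\[
 \log W(\tau)\le\varphi\ell+Cmr .
\]

\textit{Proof of Claim 3.} Fix a pairing as in Claim 2. We draw it on the lattice outside $Q$. Each leg extends to a straight ray, and these rays are disjoint. Let $R_t$ be the cycle of sites at distance $qt$ from $Q$.

If the arc of a pair contains $2j$ other legs, connect the pair along its two rays and the corresponding arc of $R_{j+1}$. By (ii) these connections are disjoint and avoid the unpaired rays. They use only the cycles $R_1,\dots,R_m$. Each has room for a detour pointing outwards from its cycle.

Number the unpaired legs $1,\dots,2k$ clockwise from the upper left corner of $Q$. Continue the $i$th leg along its ray to $R_{m+2k+1-i}$, then clockwise along this cycle to its upper left corner, then straight up. These routes are disjoint, and they end by running upwards in the order $1,\dots,2k$ from left to right. By (iii), either the first $k$ routes are all entries or all exits, or this becomes true when a final group of routes is moved to the front. In the second case, lead that group once more clockwise around the drawing, along nested rectangles. Now turn the left $k$ routes to the left and the right $k$ routes to the right, in consecutive rows above everything else. End them in two columns that enclose the whole drawing.

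Since $k\le m\le2r$, we have added at most $Cmr$ vertices. By (i), the same addition turns every configuration counted by $W(\tau)$ into a horizontal bundle with $k$ paths and opening $2k$. All these bundles have the same type. The claim follows from \eqref{eq:local} and Claim 1. \qed

\subsection{Step 3. Choice of the grid}

It remains to prove $f_+\le\varphi$. Fix an integer $K\ge2$, and let $n$ be sufficiently large in terms of $K$ and $\rho$. The constants $C$ do not depend on $K$. Let $\gamma\in\SAW_n$.

We attach two numbers to a horizontal step of $\gamma$ that leaves a column $x=a$. Its \emph{depth} is the largest value of $|x-a|$ attained from this step until $\gamma$ returns to that column or ends. Its \emph{gap} is the distance to the nearest step of $\gamma$ above it between the same two columns, or $\infty$ if there is none. For vertical steps, exchange the coordinates.

The $K^5$ intervals $(2\rho K^{5j},2\rho K^{5j+5}]$, $0\le j<K^5$, are disjoint. So for one of them, say $(s,L]$, at most $2n/K^5$ steps have their depth or their gap in it. Call these steps \emph{critical}, and put
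\[
 r=K^2s,\qquad\text{so that}\qquad L=K^3r .
\]
Note that $r$ is bounded in terms of $K$ and $\rho$.

Consider the $r^2$ square grids of mesh $r$ whose lines have half-integer coordinates. For a uniformly chosen grid, a given step is cut with probability $1/r$, and a given vertex is within distance $s$ of the grid with probability at most $4/K^2$. By Markov's inequality we can fix a grid for which
\begin{equation}\label{eq:grid}
\begin{gathered}
 \#\{\text{cut steps}\}\le\frac{4n}r,\qquad
 \#\{\text{critical cut steps}\}\le\frac{8n}{K^5r},\\
 \#\{\text{vertices of $\gamma$ within distance $s$ of the grid}\}\le\frac{16(n+1)}{K^2}.
\end{gathered}
\end{equation}
The vertical lines divide the plane into \emph{slabs}, and all lines together divide it into \emph{boxes}.

\subsection{Step 4. Cutting the walk into pieces}

A \emph{cell} is a slab or a box. The \emph{active sides} of a slab are its vertical sides, and those of a box are its horizontal sides. A maximal subpath of $\gamma$ in a cell is a \emph{crossing} if $\gamma$ enters through one active side and exits through the other. It is a \emph{return} if $\gamma$ enters and exits through the same active side. Otherwise it is \emph{loose}.

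A return is \emph{shallow} if its entering step has depth at most $s$. The entering step of any other return has depth in $(s,r]$, so it is critical. Loose subpaths, returns that are not shallow, and crossings with more than $L/3$ vertices are called \emph{exceptional}.

We use the following procedure on a family of maximal subpaths in a cell.

\medskip
\noindent\textbf{Sorting.}
\begin{enumerate}
\item[(1)] Discard the shallow returns.
\item[(2)] Number the crossings in their order along the active sides. Discard the crossings in one residue class modulo $K$, choosing a class with the fewest vertices. The discarded crossings divide the cell into \emph{zones}, each containing fewer than $K$ crossings of the family.
\item[(3)] Call a zone \emph{clean} if it contains no exceptional member of the family. All remaining members in a clean zone are crossings. Split them into bundles by breaking between two consecutive crossings whenever their ends on some active side are more than $L$ apart.
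\item[(4)] The remaining members in the other zones are \emph{left over}.
\end{enumerate}

Two properties are immediate. First, the number of subpaths left over is at most $K$ times the number of exceptional ones. Second, different bundles from one zone are more than $L/3>\rho$ apart, because each of their crossings stays within distance $L/3$ of both its ends.

In the \emph{first round}, apply the procedure in each slab to all maximal subpaths of $\gamma$. Cut the subpaths left over along the horizontal grid lines. Discard those resulting subpaths that lie in a box containing an end of $\gamma$. In the \emph{second round}, apply the procedure in each other box to the resulting subpaths in that box.

Call the subpaths left over from the second round \emph{residual}. In each box, declare all non-residual maximal subpaths of $\gamma$ to be walls. This divides the residual subpaths into clusters. The bundles of both rounds and these clusters are the \emph{pieces} of $\gamma$. Every vertex is either discarded or belongs to exactly one piece.

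\subsection{Step 5. The cost of the decomposition}

\textbf{Claim 4.} At most $Cn/K$ vertices are discarded. Moreover, with the notation of Claims 1 and 3,
\[
 \sum_{\text{bundles}}kw\le\frac{Cn}K,\qquad\sum_{\text{clusters}}mr\le\frac{Cn}K .
\]

\textit{Proof of Claim 4.} Shallow returns stay within distance $s$ of the grid, so \eqref{eq:grid} bounds their total size. The discarded crossings of each round have at most $(n+1)/K$ vertices. The boxes containing the ends of $\gamma$ have at most $2r^2$ sites. This proves the first assertion.

On an active side, the distance between the extreme ends of a bundle is a sum of gaps of cut steps, and each of these gaps is at most $L$. Different bundles in one cell use disjoint intervals of the side, so each cut step is used at most twice. By \eqref{eq:grid}, the gaps of cut steps that do not exceed $L$ have sum at most
\[
 s\cdot\frac{4n}r+L\cdot\frac{8n}{K^5r}=\frac{12n}{K^2}.
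\]
There are at most $4n/r\le4n/K^2$ bundles. Hence $\sum w\le32n/K^2$, and the second assertion follows from $k<K$.

In the first round only the subpaths containing an end of $\gamma$ are loose. The number of exceptional subpaths is therefore at most
\[
 2+\frac{8n}{K^5r}+\frac{3(n+1)}L\le\frac{Cn}{K^3r},
\]
and at most $Cn/(K^2r)$ subpaths are left over. Every loose subpath of the second round contains an end of one of these. The other exceptional subpaths of the second round are counted as before. So there are at most $Cn/(K^2r)$ exceptional subpaths in the second round, and at most $Cn/(Kr)$ residual ones. \qed

\medskip
\textbf{Claim 5.} We have $\displaystyle U(\gamma)\le\sum_{\text{pieces }\Gamma}U(\Gamma)+\frac{Cn}K$.

\textit{Proof of Claim 5.} By \eqref{eq:grid} and Claim 4, all but $Cn/K$ vertices of $\gamma$ are at distance more than $\rho+1$ from the grid and from every discarded vertex. Let $v$ be such a vertex and let $\Gamma$ be its piece. It suffices to show that every vertex $v'$ of $\gamma$ within distance $\rho$ of $v$ lies in $\Gamma$. Indeed, no step at such a vertex is cut, so then $u(\gamma,v)=u(\Gamma,v)$.

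A shortest lattice route from $v$ to $v'$ stays in one box and avoids the discarded vertices. Hence it stays in one zone of the first round. If this zone is clean, then $v$ and $v'$ lie in the same bundle, because its bundles are more than $\rho$ apart. Otherwise every vertex of $\gamma$ on the route takes part in the second round, and the route stays in one zone of that round. If that zone is clean, we conclude in the same way. If not, every vertex of $\gamma$ on the route is residual. The route then meets no wall, so $v$ and $v'$ lie in the same cluster. \qed

\subsection{Step 6. Counting the decompositions}

The \emph{record} of $\gamma$ consists of $r$, the grid, and one entry for each maximal subpath of $\gamma$ in a box, listed in their order along $\gamma$. An entry gives the position of the last vertex within the box, the next step if there is one, the number of vertices, and one of the following tags:
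\begin{itemize}
\item the subpath is discarded;
\item it is part of a crossing in a bundle of the first round, and this crossing is, or is not, the lowest in its bundle;
\item it belongs to the $i$th bundle of the second round in its box, or to the $i$th cluster in its box, where $i\le r^2$.
\end{itemize}
There are at most $5r^4(2r^2+3)\le r^8$ possible entries, and a record has at most $4n/r+1$ of them. Since $r\ge K^2$, and since the number of choices for $r$ and the grid does not depend on $n$,
\begin{equation}\label{eq:records}
 \#\{\text{records}\}\le e^{Cn/K}.
\end{equation}

A record determines the positions and times of all cut steps, and hence the labels at their ends. It also determines how the subpaths are grouped into pieces. For the first round this holds because each bundle consists of consecutive crossings. Thus the record determines the types of all pieces, as well as the first vertex and the length of each discarded subpath.

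\subsection{Step 7. Conclusion}

Fix a record that occurs. A walk with this record is determined by its pieces and its discarded subpaths. By Claim 4 there are at most $4^{Cn/K}$ choices for the latter. By Claim 5, the walks with this record have total weight at most
\[
 e^{Cn/K}\prod_{\text{pieces}}W(\tau).
\]
The sizes of the pieces add up to $n+1$ minus the number of discarded vertices, and $|\varphi|\le C$. Claims 1, 3 and 4 therefore bound the product by $\exp(\varphi n+Cn/K)$. Summing over records with \eqref{eq:records}, we obtain
\[
 f_+\le\varphi+\frac CK .
\]
As $K$ is arbitrary, $f_+\le\varphi\le f_-$. The proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:ergodic}}

Here $J(a,b)=\beta\mathbf 1_{\{a=b\}}$. Thus $U^\omega(\gamma)=\beta M(\gamma)$, where $M(\gamma)$ is the number of \emph{matched contacts}, that is, lattice edges which are not steps and which join two monomers with the same letter. The alphabet is $\{1,\dots,N_0\}\times\ZZ/5\ZZ$, with $N_0$ fixed below. In all our sequences the second coordinate, called the \emph{counter}, increases by one from each letter to the next.

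A \emph{factor} of a word is a block of consecutive letters. A \emph{matching} between words $x$ and $y$ is a set of pairs $(i,j)$ with $x_i=y_j$ that is strictly increasing in both coordinates. Let $\lambda_D(x)$ be the largest size of a matching of $x$ with itself in which every pair has $|i-j|>D$.

\subsection{Step 1. Sequences of odd period}

\textbf{Claim 6.} If $\omega$ has odd period $h$, then $\lim_n\frac1n\log Z_n^\omega\ge\beta$.

\textit{Proof of Claim 6.} Take $q=2h$. Fill a $t\times k$ rectangle with $k$ rows directed to the right, and give the site $(x,y)$ the label $x+hy$. This is an even configuration, hence a bundle of opening $2k$. The letters are constant along columns, so its energy is $\beta(k-1)t$. Letting $t\to\infty$ and then $k\to\infty$ gives $\varphi\ge\beta$. Now apply Theorem~\ref{thm:main}. \qed

\subsection{Step 2. Many contacts force a long matching}

\textbf{Claim 7.} For every $\gamma\in\SAW_n$ and $D\ge1$,
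\[
 12M(\gamma)\le11n+24+4(D+1)^2+\lambda_D(\omega_0\cdots\omega_n).
\]

\textit{Proof of Claim 7.} Call a lattice edge \emph{bad} if it has an end on $\gamma$ and is neither a step nor a matched contact. Counting edges at the vertices of $\gamma$ shows that there are at most $2n+4-2M(\gamma)$ bad edges. Let $P_i$ be the unit square on the left of the step $\gamma_i\gamma_{i+1}$, and call $i$ \emph{good} if $P_i$ has no bad side. An edge lies on two squares, and a square has at most three steps among its sides. So at least $12M(\gamma)-11n-24$ indices are good.

Let $i$ be good. Then all sides of $P_i$ are steps or matched contacts. Going anticlockwise around $P_i$, the counter changes by $\pm1$ along a step and by $0$ along a matched contact. The sum of the four changes is divisible by $5$, so it is zero. Step $i$ contributes $+1$, and so does any step on $P_i$ sharing a vertex with it. Therefore the opposite side is a step $\gamma_j\gamma_{j+1}$ parallel to step $i$, and the other two sides are matched contacts. In particular $\omega_i=\omega_j$. Write $j=\sigma(i)$.

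Draw the segment across $P_i$ between the midpoints of the two steps. It runs from the left side of step $i$ to the right side of step $\sigma(i)$, and segments for different $i$ lie in different squares. Cutting the sphere along $\gamma$ gives a disc whose boundary lists the left sides of the steps in increasing order and then their right sides in decreasing order. The segments are disjoint chords of this disc. Hence $\sigma$ is strictly increasing, and the pairs $(i,\sigma(i))$ form a matching.

Suppose that $|i-\sigma(i)|\le D$, and let $a<b$ be the two indices. The segment and the part of $\gamma$ between its ends form a Jordan curve of length at most $D+1$. The corners $\gamma_a$ and $\gamma_{b+1}$ of $P_i$ lie on opposite sides of this curve. So the curve encloses either $\gamma_0,\dots,\gamma_a$ or $\gamma_{b+1},\dots,\gamma_n$, and it encloses at most $(D+1)^2$ sites. Thus $i$ is within $(D+1)^2+D$ of $0$ or of $n$. There are at most $4(D+1)^2$ such indices, and the other good indices give a matching counted by $\lambda_D$. \qed

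\subsection{Step 3. Words with short matchings}

A family $\WW$ of words of common length $h$ is \emph{$(\theta,\eta)$-separated} if every matching between factors $x,y$ of two different members has size at most $\theta(|x|+|y|)+\eta h$. In a concatenation of members of $\WW$, we call the concatenated words \emph{blocks}.

\medskip
\textbf{Claim 8.} Let $\WW$ be $(\theta,\eta)$-separated, and let $\Pi$ be a matching between factors $x,y$ of two concatenations of its members. Then
\[
 |\Pi|\le(\theta+\eta)(|x|+|y|)+(4\eta+2\nu)h,
\]
where $\nu$ is the largest length of a sequence of pairs of equal blocks that are joined by $\Pi$ and whose positions increase strictly in both coordinates.

\textit{Proof of Claim 8.} Together, $x$ and $y$ meet at most $(|x|+|y|)/h+4$ blocks. The pairs of blocks joined by $\Pi$ form a chain in the product order, so their number obeys the same bound. The parts of $\Pi$ belonging to different pairs of blocks occupy disjoint intervals of $x$ and of $y$. Hence the pairs of different words contribute at most $(\theta+\eta)(|x|+|y|)+4\eta h$.

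Take a longest strictly increasing sequence of pairs of equal blocks. Any other pair of equal blocks joined by $\Pi$ shares a block with one of them, since otherwise it could be inserted. So all these pairs contribute at most $2\nu h$. \qed

\medskip
\textbf{Claim 9.} Let $N\ge(6/\eta)^2$. For all large $T$ there is a word $\xi\in\{1,\dots,N\}^T$ with the following property. For any intervals $I,I'\subset\{1,\dots,T\}$, every matching of $\xi$ with itself that consists of pairs $(i,j)\in I\times I'$ with $i\ne j$ has size at most $\eta(|I|+|I'|)+\sqrt T$.

\textit{Proof of Claim 9.} Choose $\xi$ uniformly, and put $t=\lceil\eta(|I|+|I'|)+\sqrt T\,\rceil$. An increasing injection without fixed points has no cycles. So $t$ given increasing pairs with $i\neq j$ are the edges of a forest, and they form a matching with probability $N^{-t}$. The probability that some matching of size $t$ exists in $I\times I'$ is at most
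\[
 \binom{|I|}t\binom{|I'|}tN^{-t}\le\Bigl(\frac{e^2}{\eta^2N}\Bigr)^t\le4^{-\sqrt T}.
\]
There are at most $T^4$ pairs of intervals, and $T^44^{-\sqrt T}\to0$. \qed

\subsection{Step 4. The hierarchy of words}

For $k\ge0$ put $\eta_k=2^{-k-5}$ and $N_k=(6/\eta_k)^2$. Define $\theta_0=0$ and $\theta_{k+1}=\theta_k+3\eta_k+\eta_{k+1}$, so that $\theta_k\le1/4$ for all $k$. We construct $(\theta_k,\eta_k)$-separated families $\WW_k$ of $N_k$ words of odd length $h_k$. The family $\WW_0$ consists of the words $(a,0)(a,1)\cdots(a,4)$ with $1\le a\le N_0$. The passage from $\WW_k$ to $\WW_{k+1}$ has two stages.

\medskip
\noindent\textbf{Mixing.} Let $m$ be a large odd integer and $T=N_{k+1}m$. Take $\xi$ from Claim 9 with $N=N_k$ and $\eta=\eta_k$. Cut it into $N_{k+1}$ words of length $m$, and replace each letter by the corresponding member of $\WW_k$. This gives a family $\VV_k$ of words of length $mh_k$.

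By Claims 8 and 9, a matching $\Pi$ between factors $x,y$ of members of $\VV_k$ satisfies
\begin{equation}\label{eq:mix}
 |\Pi|\le(\theta_k+3\eta_k)(|x|+|y|)+3\sqrt T\,h_k,
\end{equation}
provided that it never joins two blocks coming from the same position of $\xi$. This condition holds if $x$ and $y$ come from different members. It also holds if $x$ is matched with itself and all pairs have $|i-j|>h_k$.

Put $n_k=\lfloor2^{-k}mh_k\rfloor$. Since $\sqrt T=o(m)$, we can choose $m$ so large that $\VV_k$ is $(\theta_k+3\eta_k,\eta_{k+1})$-separated and
\[
 25+4(h_k+1)^2+3\sqrt T\,h_k\le\frac{n_k}{k+1}.
\]
We have $\theta_k+3\eta_k\le1/4$. So Claim 7 with $D=h_k$ and \eqref{eq:mix} give
\begin{equation}\label{eq:low}
 \max_{\gamma\in\SAW_{n_k}}M(\gamma)\le\Bigl(\frac{23}{24}+\frac1{k+1}\Bigr)n_k
\end{equation}
whenever $\omega_0\cdots\omega_{n_k}$ is a factor of a member of $\VV_k$.

\medskip
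\noindent\textbf{Repetition.} The periodic sequences $vvv\cdots$ with $v\in\VV_k$, together with their shifts, form a finite set of sequences of odd period. By Claim 6 there is $n_k'\ge n_k$ such that all of them satisfy
\begin{equation}\label{eq:high}
 \frac1{n_k'}\log Z^\omega_{n_k'}\ge\beta-\frac1{k+1}.
\end{equation}
Choose an odd integer $R\ge\max(4,2^kn_k')$, and let $\WW_{k+1}=\{v^R:v\in\VV_k\}$. Claim 8, applied to $\VV_k$ with $\nu=0$, shows that $\WW_{k+1}$ is $(\theta_{k+1},\eta_{k+1})$-separated. Moreover, \eqref{eq:high} holds whenever $\omega_0\cdots\omega_{n_k'}$ is a factor of a member of $\WW_{k+1}$.

\subsection{Step 5. The ergodic sequence}

The two-sided concatenations of members of $\WW_k$, with all their shifts, form a decreasing sequence of nonempty compact shift-invariant sets. Their intersection $X$ therefore carries an ergodic invariant probability measure $\mathbb P$.

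Let $A_k$ be the event that $\omega_0\cdots\omega_{n_k}$ is a factor of a member of $\VV_k$. Let $A_k'$ be the event that $\omega_0\cdots\omega_{n_k'}$ is a factor of a member of $\WW_{k+1}$. The lengths $n_k$ and $n_k'$ are at most $2^{-k}$ times the lengths of the respective words. So along the orbit of any point of $X$, each of the two events has lower frequency at least $1-2^{-k}$. By the ergodic theorem, each has probability at least $1-2^{-k}$.

By the Borel--Cantelli lemma, \eqref{eq:low} and \eqref{eq:high} hold almost surely for all large $k$. Since $|\SAW_n|\le4\cdot3^{n-1}$, it follows that almost surely
\[
 \limsup_{k\to\infty}\frac1{n_k}\log Z^\omega_{n_k}\le\log3+\frac{23}{24}\beta,
 \qquad
 \liminf_{k\to\infty}\frac1{n_k'}\log Z^\omega_{n_k'}\ge\beta .
\]
The first bound is smaller than $\beta$ because $\beta>24\log3$. Theorem~\ref{thm:ergodic} follows.

\begin{thebibliography}{99}

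\bibitem{AS16} A.~Arlotto and J.~M.~Steele, Beardwood--Halton--Hammersley theorem for stationary ergodic sequences: a counterexample, \emph{Ann. Appl. Probab.} 26 (2016), 2141--2168.

\bibitem{BBG98} G.~T.~Barkema, U.~Bastolla and P.~Grassberger, Two-dimensional oriented self-avoiding walks with parallel contacts, \emph{J. Stat. Phys.} 90 (1998), 1311--1324.

\bibitem{BF96} G.~T.~Barkema and S.~Flesia, Two-dimensional oriented self-avoiding walks with parallel contacts, \emph{J. Stat. Phys.} 85 (1996), 363--381.

\bibitem{BCFGO95} D.~Bennett-Wood, J.~L.~Cardy, S.~Flesia, A.~J.~Guttmann and A.~L.~Owczarek, Oriented self-avoiding walks with orientation-dependent interactions, \emph{J. Phys. A} 28 (1995), 5143--5163.

\bibitem{Car94} J.~L.~Cardy, Continuously varying exponents for oriented self-avoiding walks, \emph{Nuclear Phys. B} 419 (1994), 411--423.

\bibitem{Fel76} J.~Feldman, New $K$-automorphisms and a problem of Kakutani, \emph{Israel J. Math.} 24 (1976), 16--38.

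\bibitem{HW62} J.~M.~Hammersley and D.~J.~A.~Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math.} 13 (1962), 108--110.

\bibitem{HH19} A.~Hammond and T.~Helmuth, Self-attracting self-avoiding walk, \emph{Probab. Theory Related Fields} 175 (2019), 677--719.

\bibitem{OW83} D.~Ornstein and B.~Weiss, The Shannon--McMillan--Breiman theorem for a class of amenable groups, \emph{Israel J. Math.} 44 (1983), 53--60.

\bibitem{PD98} T.~Prellberg and B.~Drossel, Winding angles for two-dimensional polymers with orientation-dependent interactions, \emph{Phys. Rev. E} 57 (1998), 2045--2052.

\bibitem{Shi26} R.~Shi, A variational principle for metric mean dimension via lower Brin--Katok local entropy, arXiv preprint, May 2026.

\bibitem{SW04} C.~E.~Soteros and S.~G.~Whittington, The statistical mechanics of random copolymers, \emph{J. Phys. A} 37 (2004), R279--R325.

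\bibitem{TJOW96} M.~C.~Tesi, E.~J.~Janse van Rensburg, E.~Orlandini and S.~G.~Whittington, Interacting self-avoiding walks and polygons in three dimensions, \emph{J. Phys. A} 29 (1996), 2451--2463.

\bibitem{Uel02} D.~Ueltschi, A self-avoiding walk with attractive interactions, \emph{Probab. Theory Related Fields} 124 (2002), 189--203.

\end{thebibliography}

\end{document}
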